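\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\distg}{\mathrm{dist}_G}
\newcommand{\disth}{\mathrm{dist}_H}

\title{Lower Bound for Steiner Point Removal without Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Steiner Point Removal problem asks for a minor of an edge-weighted graph whose vertices are $k$ given terminals and whose distances exceed the original ones by only a small factor, called the stretch. Chandrasekaran, Chekuri, Chen, and Zhu \cite{CCCZ26} recently showed that stretch $\Omega(\sqrt{\log k})$ is sometimes unavoidable. Their proof uses high-girth expanders and an averaging argument over paths. We give a short, self-contained proof of the same bound that needs neither. The main observation is that a minor is obtained by contracting a forest, and that removing a forest from a graph with $k$ vertices and $2k$ edges leaves a cycle.
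\end{abstract}

\section{Introduction}\label{section:intro}

The Steiner Point Removal problem concerns how well the distances among designated vertices of a graph can be kept by a minor that has no other vertices. Formally, let $G=(V,E)$ be a connected undirected graph with positive edge lengths $\ell_G$, let $\distg$ be its shortest-path metric, and let $T\subseteq V$ be a set of $k$ \emph{terminals}. A \emph{$T$-minor} of $G$ is a minor $H=(T,E_H)$ in which every non-terminal has been deleted or contracted into a terminal. An edge $e=\{s,t\}$ of $H$ has length $\ell_H(e):=\distg(s,t)$, and $\disth$ denotes the resulting distance, which is infinite between different components. The \emph{stretch} of $H$ is
\[
\max\left\{\frac{\disth(s,t)}{\distg(s,t)} : s,t\in T,\ s\neq t\right\}.
\]

The problem goes back to Gupta \cite{Gup01}, who achieved stretch $8$ on trees. Chan, Xia, Konjevod, and Richa \cite{CXKR06} proved this constant optimal. For general graphs, the upper bound has dropped from $O(\log^5 k)$ (Kamma, Krauthgamer, and Nguyen \cite{KKN15}) to $O(\log^2 k)$ (Cheung \cite{Che18}) and then to $O(\log k)$ (Filtser \cite{Fil18}). Constant stretch suffices when a fixed minor is excluded \cite{CCLMST24}. The first superconstant lower bound, $\Omega(\sqrt{\log k/\log\log k})$, is due to Chen and Tan \cite{CT24}. Chandrasekaran, Chekuri, Chen, and Zhu \cite[Theorem~1]{CCCZ26} raised it to $\Omega(\sqrt{\log k})$. We give a simpler proof of their theorem, in the following explicit form.

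\begin{theorem}\label{theorem:main}
For every integer $k\ge 2^{64}$, there is a connected graph $G$ with positive edge lengths and a set $T$ of $k$ terminals for which all $T$-minors have stretch at least
\[
\frac13\left\lfloor\frac{\sqrt{\log k}}{4}\right\rfloor=\Omega\big(\sqrt{\log k}\big).
\]
\end{theorem}

We use the construction of Chen and Tan, who trace it to work on $0$-extension \cite{CKR05}: a terminal hangs from each vertex of a high-girth graph by an edge of length $L$. As in \cite{CCCZ26}, we take $L=\Theta(\sqrt{\log k})$. We also keep the plan of that paper, which has three parts. First, if the stretch is small, then every edge of the minor corresponds to a shortest path of $G$ with only one uncontracted edge. Second, some short path of $G$ has many uncontracted edges. Third, by a girth argument from \cite{CT24}, the terminals at the ends of this path are far apart in the minor.

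The main simplification is in the second part. In \cite[Lemmas~2 and~6]{CCCZ26}, the high-girth graph is a cubic expander, supplied by Ramanujan graph constructions. After the sizes of the contracted clusters have been bounded, expansion gives many edges between clusters, and a double count over all $L$-edge paths finds a path containing $L/60$ of them. We ask instead that the high-girth graph have at least $2k$ edges, which a greedy construction achieves. The contracted edges form a forest, so the remaining edges contain a cycle, and any $L$ consecutive edges of that cycle will do (Lemma~\ref{lemma:path}).

Working with the forest also shortens the first part. We measure depth along its trees, so we need not prove that clusters contain the shortest paths to their terminals. A single lemma (Lemma~\ref{lemma:edge}) then does the work of \cite[Lemmas~3--5]{CCCZ26}. The proof uses no outside results. Section~\ref{section:tightness} records that the bound has the right order for our instance.

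\section{Preliminaries}\label{section:prelim}

Logarithms have base $2$. A path repeats no vertex, whereas a walk may. The \emph{girth} of a graph is the least length of a cycle in it.

We describe minors in the usual way. Given a $T$-minor $H$ of $G$, the vertices merged into a terminal $t$, including $t$ itself, induce a connected subgraph of $G$. Fix a spanning tree $F_t$ of this subgraph. The trees $F_t$ are vertex-disjoint, and for every $\{s,t\}\in E_H$ some edge of $G$ joins $F_s$ to $F_t$. We call an edge of $G$ \emph{uncontracted} if it is not in the forest $F:=\bigcup_{t\in T}F_t$.

\section{The Instance}\label{section:instance}

The graph we need comes from a classical maximality argument in the style of Erd\H{o}s and Sachs \cite{ES63}. We include it for completeness.

\begin{lemma}\label{lemma:graph}
For all integers $g\ge 3$ and $k\ge 5^g$, there is a connected graph with $k$ vertices, at least $2k$ edges, and girth greater than $g$.
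\end{lemma}
\begin{proof}
Take a graph on $k$ vertices that is edge-maximal subject to having maximum degree at most $5$ and no cycle of length at most $g$. Let $S$ be the set of vertices of degree at most $4$. Any two vertices of $S$ are within distance $g-1$, since otherwise we could join them. At most $4^i$ vertices are at distance $i$ from a given vertex of $S$, so
\[
|S|\le 1+4+\dots+4^{g-1}\le 5^{g-1}\le k/5.
\]
Hence there are at least $\frac12\cdot 5\cdot\frac{4k}{5}=2k$ edges. Finally, while the graph is disconnected, add an edge between two of its components. This creates no cycle.
\end{proof}

Given $k\ge 2^{64}$, put $L:=\lfloor\sqrt{\log k}/4\rfloor\ge 2$. Since $5^{6L^2}\le 2^{16L^2}\le k$, Lemma~\ref{lemma:graph} gives a connected graph $G_0=(V_0,E_0)$ with $k$ vertices, at least $2k$ edges, and girth greater than $6L^2$. Give its edges length $1$. We obtain $G$ by attaching to each $v\in V_0$ a new leaf $t_v$, through a \emph{pendant} edge of length $L$. The terminals are $T:=\{t_v:v\in V_0\}$.

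\section{Properties of the instance}\label{section:properties}

We begin with the standard consequence of large girth.

\begin{proposition}\label{proposition:girth}
Two vertices of $G$ are joined by at most one path of length at most $3L^2$. In particular, every such path is a shortest path.
\end{proposition}
\begin{proof}
The union of two such paths would contain a cycle of length at most $6L^2$. But every cycle of $G$ lies in $G_0$.
\end{proof}

For the rest of this section and the next, fix a $T$-minor $H$ of $G$ and its forest $F$. The following lemma is our version of \cite[Lemma~5]{CCCZ26}. The idea of bounding depth through a terminal that has become a leaf of $H$ is from \cite[Lemma~3]{CCCZ26}.

\begin{lemma}\label{lemma:edge}
If $H$ has stretch less than $L/3$, then for every $\{s,t\}\in E_H$ some shortest $s$--$t$ path in $G$ has exactly one uncontracted edge.
\end{lemma}
\begin{proof}
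We first show that, for every terminal $t$, all paths in $F_t$ starting at $t$ are shorter than $L^2$. Suppose one is not. It consists of a pendant edge followed by unit edges, so it has an initial segment of length exactly $L^2$, ending at some $v\in V_0$. By Proposition~\ref{proposition:girth}, $\distg(t,v)=L^2>L$, and so $t\ne t_v$. The only neighbor of $t_v$ in $G$ belongs to $F_t$. Hence $F_{t_v}$ is a single vertex, and the only possible edge of $H$ at $t_v$ is $\{t_v,t\}$, of length $L^2+L$. For a neighbor $w$ of $v$ in $G_0$, we get $\disth(t_v,t_w)>L^2$, although $\distg(t_v,t_w)=2L+1\le 3L$. This contradicts the bound on the stretch.

Now let $\{s,t\}\in E_H$. Go from $s$ through $F_s$, across an edge joining $F_s$ to $F_t$, and through $F_t$ to $t$. This path has exactly one uncontracted edge. Its length is less than $L^2+L+L^2\le 3L^2$, so it is a shortest path by Proposition~\ref{proposition:girth}.
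\end{proof}

The next lemma replaces both expansion and averaging. It makes no assumption on the stretch.

\begin{lemma}\label{lemma:path}
The graph $G_0$ contains a path of $L$ edges, all of them uncontracted.
\end{lemma}
\begin{proof}
Since $G_0$ has $k$ vertices, the forest $F$ contains at most $k-1$ of its edges. So more than $k$ edges of $G_0$ are uncontracted, and these contain a cycle. The cycle has more than $6L^2$ edges. Take $L$ consecutive ones.
\end{proof}

\section{Proof of Large Stretch}\label{section:proof}

By the choice of $L$, the following lemma proves Theorem~\ref{theorem:main}.

\begin{lemma}\label{lemma:stretch}
The stretch of $H$ is at least $L/3$.
\end{lemma}
\begin{proof}
Suppose not. Extend the path of Lemma~\ref{lemma:path} by the pendant edges at its two ends. This gives a path $P$ of length $3L$ between two terminals $s$ and $t$, with at least $L$ uncontracted edges.

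Since the stretch is less than $L/3$, there is an $s$--$t$ path $Q$ in $H$ of length less than $L^2$. Distinct terminals are more than $2L$ apart in $G$, so $Q$ has fewer than $L/2$ edges. Replace each edge of $Q$ by the path of equal length given by Lemma~\ref{lemma:edge}. The result is an $s$--$t$ walk in $G$ of length less than $L^2$ with fewer than $L/2$ uncontracted edges. This walk contains an $s$--$t$ path, which must be $P$ by Proposition~\ref{proposition:girth}. But $P$ has at least $L$ uncontracted edges, a contradiction.
\end{proof}

\begin{remark}
Expansion is also unnecessary for cubic graphs, if one keeps the averaging step of \cite{CCCZ26}. Let $G_0$ be any connected cubic graph on $k$ vertices with girth greater than $6L^2$. More than a third of its $3k/2$ edges lie outside $F$. Every edge lies on exactly $L2^{L-1}$ paths with $L$ edges, so one such path has more than $L/3$ uncontracted edges. If the stretch were less than $2L/9$, the path $Q$ above would have fewer than $L/3$ edges, and the same contradiction would follow.
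\end{remark}

\begin{remark}
Like the proof in \cite{CCCZ26}, ours uses the fact that $H$ is a $T$-minor. The smaller bound of Chen and Tan \cite{CT24} holds more generally, for every graph on $T$ with at most $|E|$ edges.
\end{remark}

\section{Tightness of the instance}\label{section:tightness}

The upper bound observed in \cite[Section~6]{CCCZ26} carries over to our instance, so Lemma~\ref{lemma:stretch} is sharp up to a constant factor.

\begin{lemma}
The graph $G$ of Section~\ref{section:instance} has a $T$-minor of stretch less than $2L+1=O(\sqrt{\log k})$.
\end{lemma}
\begin{proof}
Contracting all pendant edges gives a copy of $G_0$ in which every edge has length $2L+1$. If $u$ and $v$ are at distance $r\ge1$ in $G_0$, then the distance between $t_u$ and $t_v$ is stretched by the factor $(2L+1)r/(2L+r)<2L+1$.
\end{proof}

\paragraph{AI Disclosure.} This note, including its proofs, was written by an AI assistant.

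\end{document}
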